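\documentclass{article}
\usepackage[top=2.54cm, bottom=2.54cm, left=3.17cm, right=3.17cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,indentfirst,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Var}{Var}

\title{Piercing discrete boxes:\\ Nearly tight exponents in the $(p,q)$-type Halman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P\subset\R^d$ be finite, and consider a finite family of axis-parallel boxes, each containing a point of $P$, such that among any $p$ boxes some $q$ share a point of $P$. Edwards and Sober\'on (for $q\ge d+1$) and Gangopadhyay, Polyanskii, and Rao (for $q\ge2$) proved that the family can be pierced by a bounded number $N(p,q,d)$ of points of $P$. Without the restriction to $P$, the corresponding number is nearly linear in $p$ in every dimension.

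We prove that $N(p,q,d)$ is polynomially superlinear in $p$ for every $q$, already in dimension $8$. For $q\ge d\ge 8$, we determine the excess of the exponent over $1$ up to a polylogarithmic factor: for all large $p$,
\[
p^{\,1+\frac{cd}{q\log^4q}}\le N(p,q,d)\le p^{\,1+\frac dq},
\]
where $c>0$ is an absolute constant. The lower bound holds for all $q\ge 2$ and $d\ge8$.
\end{abstract}

{\bf Keywords:} $(p,q)$ theorem, Halman theorem, axis-parallel boxes, entropy

\section{Introduction}

By Helly's theorem~\cite{Hel23}, finitely many convex sets in $\R^d$ have a common point as soon as every $d+1$ of them do. Much weaker local assumptions still have global consequences. For integers $p\ge q\ge2$, a family $\mathcal F$ of sets has the \textit{$(p,q)$ property} if among any $p$ of its members some $q$ have a common element. The \textit{piercing number} $\tau(\mathcal F)$ is the least number of elements needed to meet all members of $\mathcal F$.

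In 1992, Alon and Kleitman~\cite{AK92} proved that for $q\ge d+1$, the $(p,q)$ property bounds the piercing number of a finite family of convex sets in $\R^d$. The best bound is polynomial in $p$; see Keller, Smorodinsky, and Tardos~\cite{KST18}. Keller and Smorodinsky~\cite{KS21} showed that it is at least $p^{1+\Omega(1/q)}$ even in the plane. \textit{Boxes}, that is, products of $d$ closed segments, behave much better. K\'arolyi~\cite{Kar91} proved that the $(p,2)$ property gives $\tau=O_d(p\log^{d-1}p)$ for them; see~\cite{REK26} for a recent improvement.
\smallskip

In the discrete setting, only the points of a prescribed finite set $P$ count. The \textit{trace} of a family $\B$ on $P$ is $\B|_P=\{B\cap P:B\in\B\}$. In 2008, Halman found the Helly number of traces of boxes, and the $(p,q)$ version followed recently.

\begin{theorem}[Halman theorem; Theorem 2.10 in~\cite{Hal08}]
Let $P\subset\R^d$ be finite and let $\B$ be a finite family of boxes. If any at most $2d$ boxes of $\B$ share a point of $P$, then all of them do.
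\end{theorem}

\begin{theorem}[$(p,q)$-type Halman theorem; \cite{ES25} for $q\ge d+1$, Theorem 5 in~\cite{GPR25} for $q\ge2$]
\label{thm:known}
For all $p\ge q\ge2$ and $d\ge1$ there is $N$ such that $\tau(\B|_P)\le N$ whenever $P\subset\R^d$ is finite, $\B$ is a finite family of boxes, and $\B|_P$ has the $(p,q)$ property and no empty member.
\end{theorem}

Let $N(p,q,d)$ be the least such $N$. The proof of Theorem~\ref{thm:known} by Gangopadhyay, Polyanskii, and Rao goes through Ramsey's theorem and gives a very large bound. Rao~\cite{Rao26} began the study of the true growth. He showed that $N(p,2,2)=O((p\log\log p)^2)$, derived $N(p,2,2)=\Omega(p\log p)$ from a construction of Pach and Tardos~\cite{PT10}, and left higher dimensions open. The case $q=2$ is closely related to independent sets in Delaunay graphs with respect to boxes~\cite{Cha12}. For those graphs in the plane, Tomon~\cite{Tom26} and Keller~\cite{Kel26} recently proved that the largest chromatic number is superpolylogarithmic but subpolynomial.

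Our aim is to decide whether discrete boxes behave like boxes or like general convex sets. One might expect a nearly linear bound at least when $q$ is much larger than $d$. The main result shows that no value of $q$ is large enough. Logarithms are natural unless a base is shown.

\begin{theorem}[lower bound]
\label{thm:lower}
There is an absolute constant $c>0$ such that for all $q\ge2$, all $d\ge8$, and all $p\ge p_0(q,d)$,
\[
N(p,q,d)\ge p^{\,1+\frac{cd}{q\log^4q}}.
\]
The boxes showing this can be chosen to be translates of a cube with a common point (which is not in $P$).
\end{theorem}

We know of no earlier polynomially superlinear bound for large $q$ in a fixed dimension. The next result shows that our dependence on both $q$ and $d$ is nearly optimal.

\begin{theorem}[upper bound]
\label{thm:upper}
Let $d\ge2$ and $q>\lfloor d/2\rfloor$. There is $C=C(q,d)$ such that for all large $p$,
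\[
N(p,q,d)\le p^{\frac{q-1}{q-\lfloor d/2\rfloor}}\log^Cp.
\]
\end{theorem}

In particular, $N(p,q,d)$ is nearly linear in $p$ for $d\le 3$. For $q\ge d$, the exponent in Theorem~\ref{thm:upper} is less than $1+d/q$, and we obtain the following.

\begin{corollary}
\label{cor}
If $q\ge d\ge8$, then $p^{1+cd/(q\log^4q)}\le N(p,q,d)\le p^{1+d/q}$ for all large $p$.
\end{corollary}

The upper bound combines standard tools, and the main work is the lower bound. We need many boxes such that each point of $P$ lies in only $O(q)$ of them, while even a polynomially small proportion of the boxes contains $q$ members sharing a point of $P$. So a point must single out $q$ boxes using only $d$ coordinates. It can do so if the boxes have different shapes and form a staircase, as the dyadic rectangles of Pach and Tardos~\cite{PT10,PT13} do. However, if each box has one fixed shape, the boxes of a single shape form a large subfamily with no staircase. In our construction each box has a long sequence of labels, and each label gives it a position in a different system of staircases. An entropy argument shows that a large subfamily cannot be biased in most of these labels at once.
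\smallskip

Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}. The main case $d<4q+4$ is treated in Section~\ref{sec:main}, and the case $d\ge4q+4$ in Section~\ref{sec:high}. We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and list the remaining gaps in Section~\ref{sec:discussion}.

\section{The lower bound}
\label{sec:lower}

\subsection{Proof of Theorem~\ref{thm:lower} for $d<4q+4$}
\label{sec:main}

Let $g$ be a positive integer and let $h$ be a power of $2$. Put
\[
r=3h+1,\quad L=1+\log_2h,\quad M=4+\log(400L),\quad \eta=10^{-7}(LM)^{-2},\quad n_0=2g^2\,\frac{r!}{2^h}\,r^r .
\]
Note that $\eta=\Omega(L^{-3})$ and $\log n_0=O(hL+\log g)$.

\begin{proposition}
\label{prop}
For every $m\ge1$ there are a finite set $P\subset\R^{4g+4}$ and a family of $n_0^m$ translates of a cube, having a common point, with the following properties.
\begin{itemize}
\item[(a)] Every point of $P$ lies in at most $g(h+1)$ cubes, and every cube contains a point of $P$ lying in no other cube.
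\item[(b)] Among any at least $e^{-\eta m}n_0^m$ cubes, more than $gh/128$ share a point of $P$.
\end{itemize}
\end{proposition}

Let us first deduce the theorem for $8\le d<4q+4$. Take $g=\lfloor d/4\rfloor-1$, so that $d/11\le g<q$ and $4g+4\le d$. Let $h$ be the least power of $2$ with $gh\ge128q$. Then $h=O(q/d)$ and $L=O(\log q)$, whence
\[
\frac{\eta}{\log n_0}=\Omega\Big(\frac{d}{q\log^4q}\Big).
\]
Given a large $p$, let $m$ be the largest integer with $(e^{-\eta}n_0)^m\le p$. By (b), the trace has the $(p,q)$ property. By (a), its members are distinct and nonempty, and its piercing number is at least
\[
\frac{n_0^m}{g(h+1)}\ge\frac{p^{1+\eta/\log n_0}}{n_0\,g(h+1)}.
\]
The denominator does not depend on $p$. Adding dummy coordinates moves the example to $\R^d$. It remains to prove Proposition~\ref{prop}.

\subsubsection{Notation and Lemma~\ref{lem:point}}

The cubes are indexed by a set $V$ of size $n_0^m$. An element of $V$ consists of the following data for each \textit{round} $t\in[m]$, chosen without any further restriction.
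\begin{itemize}
\item The \textit{label data}: a map $\pi_t\colon[r]\to\{0,1,\dots,2h\}$ taking each even value once and each odd value twice, and \textit{pointers} $z_{t,1},\dots,z_{t,r}\in[r]$.
\item The \textit{color data}: an index $w_t\in\{1,2\}$ and a pair $\zeta_t\in[g]^2$.
\end{itemize}
A \textit{level} is a pair $j=(t,i)\in[m]\times[r]$, and levels are ordered lexicographically. The \textit{label} at level $j=(t,i)$ is $\lambda_j=\pi_t(z_j)$. The \textit{color} $\gamma_t\in[g]$ in round $t$ is the $w_t$-th entry of $\zeta_t$. We regard all these as functions on $V$. The \textit{$j$-class} of an element is the value of
\[
\kappa_j=\big((\pi_s,w_s)_{s\le t},\ (\lambda_k)_{k<j},\ (\gamma_s)_{s<t};\ \ (z_k)_{k>j},\ (\zeta_s)_{s>t}\big).
\]
Changing $z_j$ or $\zeta_t$ does not change the $j$-class. Hence every combination of $\lambda_j$ and $\gamma_t$ occurs in every $j$-class.

Next, we associate several words with $u\in V$. Their common finite alphabet contains a special letter $\star$.
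\begin{itemize}
\item[$(Y)$] For $b\in[h]$, let $\sigma_b(x)\in\{-,0,+\}$ be the sign of $x-(2b-1)$. The \textit{block} $Y_b(u)$ lists, for $t=1,\dots,m$ in turn, the map $\sigma_b\circ\pi_t$ as a single letter and then the $r$ \textit{sign letters} $\sigma_b(\lambda_{t,1}),\dots,\sigma_b(\lambda_{t,r})$. It ends with one letter recording all pairs $(k,z_k)$ with $\lambda_k=2b-1$.

\item[$(X)$] For $\gamma\in[g]$, the word $X_\gamma(u)$ lists, for $t=1,\dots,m$ in turn, the letter $w_t$ and then a \textit{flag}, which is $\circ$ if $\gamma_t=\gamma$ and $\star$ otherwise. It ends with the single letter $(\zeta_1,\dots,\zeta_m)$.

\item[$(A)$] The word $A_\gamma(u)$ is $X_\gamma Y_1Y_2\cdots Y_h$ with every sign letter $-$ replaced by $\star$. The word $A'_\gamma(u)$ is $X_\gamma Y_hY_{h-1}\cdots Y_1$ with every sign letter $+$ replaced by $\star$.

\item[$(C)$] The word $C(u)$ lists $\pi_t,w_t,\lambda_{t,1},\dots,\lambda_{t,r},\gamma_t$ for $t=1,\dots,m$. The word $C'(u)$ lists $z_{t,r},\dots,z_{t,1},\zeta_t$ for $t=m,\dots,1$.
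\end{itemize}
Prescribing the $j$-class means prescribing the prefix of $C$ before $\lambda_j$ and the prefix of $C'$ before $z_j$. We also note that
\begin{equation}
\label{eq:determine}
\text{$u$ is determined by its color data and the blocks $Y_1(u),\dots,Y_h(u)$.}
\end{equation}
Indeed, the signs determine the maps $\pi_t$ and all labels. A pointer with an odd label is recorded in a block, and a pointer with an even label is the only preimage of that label.

A word $U$ \textit{passes} a word $U'$ of the same length if $U=U'$ or $U$ has $\star$ at the first position where they differ. Order the alphabet in two ways, with $\star$ first in both and the other letters in opposite orders. Then $U$ passes $U'$ if and only if $U\le U'$ in both lexicographic orders.

We now define a point $a(u)\in\mathbb Z^{4g+4}$. Each of the $2g$ words $A_\gamma(u),A'_\gamma(u)$ contributes two coordinates, namely its ranks in the two lexicographic orders on all words of its length. Each of $C(u),C'(u)$ contributes its rank in the first order and the negative of this rank. Let $T$ exceed all ranks and put
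\[
B_u=a(u)+[0,2T]^{4g+4}.
\]
A point $x\in[-T,T]^{4g+4}$ lies in $B_u$ if and only if $a(u)\le x$ coordinatewise. In particular, all cubes contain $(T,\dots,T)$. The corner $a(u)$ lies in no cube other than $B_u$, because $C(u)$ and $C'(u)$ determine $u$.

\begin{lemma}
\label{lem:point}
Fix a level $j=(t,i)$ and a $j$-class $\kappa$. For each $\gamma\in[g]$, let $u_\gamma^-,u_\gamma^+\in V$ have $j$-class $\kappa$ and color $\gamma$ in round $t$, with $\lambda_j(u^-_\gamma)=0$ and $\lambda_j(u^+_\gamma)=2h$. Then there is a point $x$ such that $x\in B_v$ if and only if $\kappa_j(v)=\kappa$ and, for $\gamma=\gamma_t(v)$ and some $c\in\{0,\dots,h\}$,
\begin{itemize}
\item $\lambda_j(v)=2c$, and $v,u_\gamma^-,u_\gamma^+$ have the same color data;
\item $Y_b(v)=Y_b(u^+_\gamma)$ for $b\le c$, and $Y_b(v)=Y_b(u^-_\gamma)$ for $b>c$.
\end{itemize}
In particular, $x$ lies in at most $g(h+1)$ cubes.
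\end{lemma}

\begin{proof}
The words with a given prefix form an interval in a lexicographic order. So we can choose $x$ such that $x\in B_v$ exactly when $\kappa_j(v)=\kappa$ and, for every $\gamma$, the word $A_\gamma(v)$ passes $A_\gamma(u^+_\gamma)$ and the word $A'_\gamma(v)$ passes $A'_\gamma(u^-_\gamma)$.

Let $\kappa_j(v)=\kappa$. If $\gamma\ne\gamma_t(v)$, then $X_\gamma(v)$ first differs from $X_\gamma(u_\gamma^\pm)$ at the flag of round $t$, where $v$ has $\star$. Thus both conditions for this $\gamma$ hold.

Now let $\gamma=\gamma_t(v)$, and consider the first difference between $A_\gamma(v)$ and $A_\gamma(u^+_\gamma)$. The letter $\star$ occurs only as a flag or a sign letter. The flags of rounds $s\le t$ agree, and so do the sign letters of levels $k<j$. The flag of a round $s>t$ is determined by the earlier letter $w_s$ and by $\zeta_s$, which is part of $\kappa$. The sign letter in $Y_b$ of a level $k=(s,i')>j$ is determined by the earlier letter $\sigma_b\circ\pi_s$ and by $z_k$, which is part of $\kappa$. So none of these positions is the first difference.

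Therefore $A_\gamma(v)$ passes $A_\gamma(u^+_\gamma)$ if and only if the words are equal or first differ at the sign letter of level $j$ in some block $Y_b$, with $\sigma_b(\lambda_j(v))=-$. All sign letters of $u^+_\gamma$ at level $j$ are $+$, and in every block the letters preceding this sign letter are determined by $\kappa$. Hence the condition says precisely that $\lambda_j(v)=2c$ for some $c$, and that $v$ agrees with $u^+_\gamma$ in the color data and in $Y_1,\dots,Y_c$.

By symmetry, the condition on $A'_\gamma(v)$ says that $\lambda_j(v)=2c$ for some $c$, and that $v$ agrees with $u^-_\gamma$ in the color data and in $Y_{c+1},\dots,Y_h$. Finally, by~\eqref{eq:determine}, each pair $(\gamma,c)$ gives at most one $v$.
\end{proof}

Let $P$ consist of the corners $a(u)$ and one point for each choice of data in Lemma~\ref{lem:point}. Then Proposition~\ref{prop}(a) holds.

\subsubsection{Reduction to Lemma~\ref{lem:balance}}

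To prove (b), fix $S\subseteq V$ with $|S|\ge e^{-\eta m}|V|$, and let $\mu$ be the uniform probability measure on $S$.

Consider an interval $I=(c,c']=\{c+1,\dots,c'\}\subseteq[h]$, where $c<c'$. Let $\omega_I(u)$ consist of the color data of $u$, all triples $(t,e,\pi_t(e))$ with $\pi_t(e)\notin[2c,2c']$, and all pairs $(k,z_k)$ with $\lambda_k\notin[2c,2c']$. Directly from the definitions,
\begin{equation}
\label{equation:omega}
\text{$\omega_I$ determines $Y_b$ for every $b\notin I$, and $\omega_{I'}$ for every interval $I'\supseteq I$.}
\end{equation}
For a level $j$, we call the pair $(\kappa_j,\omega_I)$ the \textit{$(I,j)$-key}. Put
\[
\Delta_{I,j}=\sum_{\theta}\big|\mu(\text{key}=\theta,\ \lambda_j=2c)-\mu(\text{key}=\theta,\ \lambda_j=2c')\big|,
\]
where $\theta$ runs over all values of the $(I,j)$-key. Let $\mathcal D$ be the family of dyadic intervals, obtained from $(0,h]$ by repeated halving. Note that $\sum_{I\in\mathcal D}|I|=hL$. We write $\E_j$ for the average over all levels $j=(t,i)$.

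\begin{lemma}
\label{lem:balance}
The measure $\mu$ has the following properties.
\begin{itemize}
\item[(i)] $\E_j\sum_{I\in\mathcal D}|I|\,\Delta_{I,j}\le0.005$.
\item[(ii)] $\E_j\,\mu(\lambda_j=0)\le2/r$ and $\E_j\,\mu(\lambda_j\in\{2,4,\dots,2h\})\ge0.24$.
\item[(iii)] If a set $\Gamma_j(\kappa)\subseteq[g]$ of size at most $g/8$ is given for each level $j$ and each $j$-class $\kappa$, then $\E_j\,\mu(\gamma_t\in\Gamma_j(\kappa_j))\le0.14$.
\end{itemize}
\end{lemma}

We postpone the proof and first derive (b). Fix a level $j$, and put $S_c=\{u\in S:\lambda_j(u)=2c\}$ and $\delta_I=|S|\Delta_{I,j}$. For $I=(c,c']$, an \textit{$I$-chain of length $k$} is a sequence $u_0,\dots,u_k$ with $u_s\in S_{c_s}$ and $c=c_0<\dots<c_k=c'$, such that $u_{s-1}$ and $u_s$ have the same $((c_{s-1},c_s],j)$-key for every $s\in[k]$. By~\eqref{equation:omega}, all members of an $I$-chain have the same $(I,j)$-key.

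Any family of disjoint $I$-chains can be \textit{completed}: we add chains of length $1$ joining unused elements of $S_c$ and $S_{c'}$ with equal $(I,j)$-keys for as long as possible. After that, exactly $\delta_I$ elements of $S_c\cup S_{c'}$ are unused.

For every $I\in\mathcal D$, we construct a completed family $\mathcal C_I$ of disjoint $I$-chains and denote its total length by $\Lambda_I$. For $I=(c-1,c]$, we complete the empty family, so that $\Lambda_I\ge|S_c|-\delta_I$. If $I$ has left half $I_0$ and right half $I_1$, we concatenate a chain of $\mathcal C_{I_0}$ with a chain of $\mathcal C_{I_1}$ whenever the first ends where the second starts. We discard the remaining chains and complete the result. At most $\delta_{I_1}$ chains of $\mathcal C_{I_0}$ and at most $\delta_{I_0}$ chains of $\mathcal C_{I_1}$ are discarded, and each has length at most $|I_0|=|I_1|$. Hence
\[
\Lambda_I\ge\Lambda_{I_0}+\Lambda_{I_1}-|I_0|\delta_{I_0}-|I_1|\delta_{I_1},
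\qquad\text{and so}\qquad
\Lambda_{(0,h]}\ge\sum_{c=1}^h|S_c|-2\sum_{I\in\mathcal D}|I|\delta_I .
\]

Call a $(0,h]$-chain \textit{long} if its length is at least $h/16$, and let $R_j\subseteq S$ be the union of all long chains at level $j$. The family $\mathcal C_{(0,h]}$ has at most $|S_0|$ chains, and they are disjoint. Thus $|R_j|\ge\Lambda_{(0,h]}-\frac h{16}|S_0|$. By Lemma~\ref{lem:balance}(i) and (ii),
\[
\E_j\,\mu(R_j)\ge0.24-0.01-\frac h{16}\cdot\frac2r>0.18 .
\]
All members of a chain have the same $j$-class and the same color data. So Lemma~\ref{lem:balance}(iii) yields a level $j=(t,i)$ and a $j$-class $\kappa$ that contains long chains of more than $g/8$ different colors $\gamma_t$.

For each of these colors $\gamma$, choose one such chain, and let $u^-_\gamma$ and $u^+_\gamma$ be its first and last members. For the other colors, choose any $u^\pm_\gamma\in V$ allowed in Lemma~\ref{lem:point}. By~\eqref{equation:omega}, a member of the chosen chain with label $2c$ agrees with $u^+_\gamma$ in the blocks $Y_b$ with $b\le c$, and with $u^-_\gamma$ in those with $b>c$. Hence the point given by Lemma~\ref{lem:point} lies in the cubes of all members of all chosen chains. There are more than $\frac g8\cdot\frac h{16}$ of them, which proves Proposition~\ref{prop}(b).

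\subsubsection{Proof of Lemma~\ref{lem:balance}}

We first prove a general statement about product spaces. For a probability measure $\mu$ on a finite set $\Omega$ and a function $X$ on $\Omega$, let $D(X)$ be the relative entropy of the distribution of $X$ under $\mu$ with respect to its distribution under the uniform measure. Let $D(\mu)$ denote this quantity for the identity function. We use the chain rule, the data processing inequality, Pinsker's inequality (see~\cite{CT06}), and the standard bound
\begin{equation}
\label{eq:variational}
\E_\mu F\le D(\mu)+\log\E_{\rm unif}\,e^F\qquad\text{for all }F\colon\Omega\to\R .
\end{equation}

Let $W,Z$ be finite sets and let $f$ be a function on $W\times Z$. We call the triple $(W,Z,f)$ \textit{mixing} if, for uniformly random $(w,z)\in W\times Z$ and every $\psi\colon Z\to\R$,
\[
\E\Var\big(\psi(z)\mid w,f(w,z)\big)\ge\tfrac13\Var\psi .
\]

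\begin{lemma}
\label{lem:sweep}
Let $(W_t,Z_t,f_t)$, $t\in[m]$, be mixing triples, and let $\mu$ be a probability measure on $\prod_t(W_t\times Z_t)$. Write $f_t$ also for $f_t(w_t,z_t)$, and put
\[
G_t=\big((w_s,f_s)_{s<t},\ (z_s)_{s>t}\big),\qquad H_t=(G_t,w_t,z_t).
\]
Let $\varepsilon_t$ be the $\ell_1$-distance between the distribution of $H_t$ under $\mu$ and its distribution after $(w_t,z_t)$ is resampled uniformly and independently. Then $\sum_t\varepsilon_t^2\le56D(\mu)$.
\end{lemma}

\begin{proof}
For $t\in[m+1]$, put $F_t=((w_s,f_s)_{s<t},(z_s)_{s\ge t})$. Both $F_t=(G_t,z_t)$ and $F_{t+1}=(G_t,w_t,f_t)$ are functions of $H_t$. Put
\[
\alpha_t=D(H_t)-D(F_t),\qquad\beta_t=D(H_t)-D(F_{t+1}).
\]
Let $z=(z_1,\dots,z_m)=F_1$, and let $\mathsf H$ denote Shannon entropy under $\mu$. Since $F_t$ is a function of $z$ and $w_1,\dots,w_{t-1}$, we have
\[
\alpha_t=\log|W_t|-\mathsf H(w_t\mid F_t)\le\log|W_t|-\mathsf H(w_t\mid z,w_1,\dots,w_{t-1}).
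\]
Summing gives $\sum_t\alpha_t\le D(\mu)-D(z)$. Also, $\sum_t(\beta_t-\alpha_t)=D(F_1)-D(F_{m+1})\le D(z)$. Therefore,
\begin{equation}
\label{eq:ab}
\sum_t(\alpha_t+\beta_t)\le2D(\mu).
\end{equation}

Fix $t$. From now on, expectations and norms refer to the uniform measure on $W_t\times Z_t$. Let $\Pi$ and $\Pi'$ be the conditional expectations given $z_t$ and given $(w_t,f_t)$, respectively. Both are orthogonal projections. If $\varphi$ has mean zero and $\psi=\Pi\varphi$, the mixing property gives
\[
\|\psi\|_2^2\le3\|\psi-\Pi'\psi\|_2^2\le6\|\varphi-\Pi'\varphi\|_2^2+6\|\varphi-\psi\|_2^2 .
\]
As $\|\varphi\|_2^2=\|\psi\|_2^2+\|\varphi-\psi\|_2^2$, it follows that every function $\varphi$ satisfies
\begin{equation}
\label{eq:poincare}
\Var\varphi\le7\big(\|\varphi-\Pi\varphi\|_2^2+\|\varphi-\Pi'\varphi\|_2^2\big).
\end{equation}

Condition $\mu$ on a value of $G_t$. Let $\rho$ be the resulting density of $(w_t,z_t)$, and put $\varphi=\sqrt\rho$. By the chain rule, $\alpha_t$ and $\beta_t$ are the averages over $G_t$ of
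\[
\alpha=\E\,\rho\log\frac{\rho}{\Pi\rho}\qquad\text{and}\qquad\beta=\E\,\rho\log\frac{\rho}{\Pi'\rho}.
\]
The inequality $-\log y\ge1-y$ for $y=\sqrt{\Pi\rho/\rho}$ gives $\alpha\ge\|\varphi-\sqrt{\Pi\rho}\|_2^2$. This is at least $\|\varphi-\Pi\varphi\|_2^2$, because $\sqrt{\Pi\rho}$ lies in the range of $\Pi$. Likewise, $\beta\ge\|\varphi-\Pi'\varphi\|_2^2$. Using $\E\varphi^2=1$ and~\eqref{eq:poincare}, we get
\[
\|\rho-1\|_1^2\le\|\varphi-1\|_2^2\,\|\varphi+1\|_2^2=4\Var\varphi\le28(\alpha+\beta).
\]
Averaging over $G_t$ gives $\varepsilon_t^2\le28(\alpha_t+\beta_t)$, and~\eqref{eq:ab} finishes the proof.
\end{proof}

We need two kinds of mixing triples.
\smallskip

\textit{Color triple.} Let $W=\{1,2\}$, let $Z=[g]^2$, and let $f(w,\zeta)$ be the $w$-th entry of $\zeta$. The two entries of $\zeta$ are independent, so the variances of the conditional expectations of $\psi$ given each entry sum to at most $\Var\psi$. Hence $\E\Var(\psi\mid w,f)\ge\frac12\Var\psi$.
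\smallskip

\textit{Label triple.} Let $k=c'-c\ge1$, let $E$ be a set of size $3k+1$, and let $J$ be a finite set. Let $W$ be the set of maps $\pi\colon E\to\{2c,\dots,2c'\}$ taking even values once and odd values twice. Put $Z=E^J$ and $f(\pi,z)=(\pi(z_i))_{i\in J}$.

Let $Q_\pi$ be the operator that averages a function on $E$ over the fibers of $\pi$. Each of the $k$ fibers of size two is a uniformly random pair $\{e,e'\}\subset E$. Thus, for $\psi\colon E\to\R$ of mean zero,
\[
\E_\pi\|\psi-Q_\pi\psi\|_2^2=\frac{k}{|E|}\cdot\frac{\E(\psi(e)-\psi(e'))^2}{2}=\frac{k}{|E|-1}\|\psi\|_2^2=\frac13\|\psi\|_2^2 .
\]
That is, $\E_\pi\|Q_\pi\psi\|_2^2=\frac23\|\psi\|_2^2$.

Now order $J$. A function $\psi$ of mean zero on $E^J$ is an orthogonal sum $\sum_{i\in J}\psi_i$, where $\psi_i$ depends only on the variables up to $z_i$ and has mean zero in $z_i$. The conditional expectation given $(\pi,f)$ is $Q_\pi^{\otimes J}$, and it preserves this decomposition. Applying the one-variable identity to $z_i$ and using that $Q_\pi$ is a contraction in the other variables, we get $\E_\pi\|Q_\pi^{\otimes J}\psi_i\|_2^2\le\frac23\|\psi_i\|_2^2$. Summing over $i$ shows that the triple is mixing.
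\medskip

We return to the measure $\mu$ on $S$, for which $D(\mu)\le\eta m$. Let $D_t$ be the relative entropy of the label data of round $t$. The rounds are independent under the uniform measure, so $\E_tD_t\le\eta$, where $\E_t$ is the average over $t\in[m]$.

We will apply Lemma~\ref{lem:sweep} separately in each fiber of a function on $V$. By the chain rule, the relative entropies of $\mu$ conditioned on the fibers have $\mu$-average at most $\eta m$. So, if we include the fiber in $H_t$ and resample within the fiber, convexity shows that the resulting distances satisfy
\begin{equation}
\label{eq:eps}
\E_t\,\varepsilon_t\le\sqrt{56\eta}\le\frac{0.0024}{LM}.
\end{equation}

\textit{Proof of (i).} Fix $I=(c,c']$. A value of $\omega_I$ determines, for each $t$, the sets
\[
E_t=\pi_t^{-1}([2c,2c'])\qquad\text{and}\qquad J_t=\{i\in[r]:z_{t,i}\in E_t\}.
\]
The only remaining freedom is in $\pi_t|_{E_t}$ and the pointers $z_{t,i}\in E_t$ with $i\in J_t$. Thus each fiber of $\omega_I$ is a product of $m$ label triples, and~\eqref{eq:eps} applies.

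Fix $t$, and let $\nu$ be obtained from $\mu$ by resampling round $t$ within the fiber. For $j=(t,i)$, the $(I,j)$-key and $\lambda_j$ are functions of $H_t$. For every value $\theta$ of the key, we have
\[
\nu(\text{key}=\theta,\ \lambda_j=2c)=\nu(\text{key}=\theta,\ \lambda_j=2c').
\]
Indeed, if $i\notin J_t$, then both sides vanish. Otherwise, given the key and $\pi_t$, the pointer $z_j$ is uniform on $E_t$ under $\nu$, and each of $2c,2c'$ has exactly one preimage.

Let $K$ be the number of $i\in[r]$ with $\lambda_{t,i}\in\{2c,2c'\}$, which is also a function of $H_t$. By the last identity and the triangle inequality,
\[
\sum_{i=1}^r\Delta_{I,(t,i)}\le\sum_{y}\big|\mu(H_t=y)-\nu(H_t=y)\big|\,K(y)\le M\varepsilon_t+\E_\mu(K-M)_++\E_\nu(K-M)_+ .
\]
Under the uniform measure, $K$ is binomial with parameters $r$ and $2/r$, so $\E_{\rm unif}\,e^K\le e^{2(e-1)}\le e^4$. Applying~\eqref{eq:variational} to the label data of round $t$, we obtain
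\[
\E_\mu(K-M)_+\le D_t+\log(1+e^{4-M})\le D_t+\frac1{400L}.
\]
The same bound holds for $\nu$. Indeed, the distribution of these data under $\nu$ is obtained from that under $\mu$ by averaging over the parts of a fixed partition, which does not increase the relative entropy. Hence, by~\eqref{eq:eps},
\[
\E_j\Delta_{I,j}\le\frac1r\Big(\frac{0.0024}{L}+2\eta+\frac1{200L}\Big)\le\frac{0.01}{rL}.
\]
Since $\sum_{I\in\mathcal D}|I|=hL$ and $h/r<1/3$, this proves (i).
\smallskip

\textit{Proof of (ii).} Under the uniform measure, the number of zero labels in round $t$ is binomial with parameters $r$ and $1/r$. By~\eqref{eq:variational}, its mean under $\mu$ is at most $D_t+e-1$. Averaging over $t$ gives the first inequality. By Pinsker's inequality, $\mu(\lambda_j\in\{2,4,\dots,2h\})\ge h/r-\sqrt{D_t/2}$. The average of the right-hand side is at least $1/4-\sqrt{\eta/2}\ge0.24$.
\smallskip

\textit{Proof of (iii).} Now fix the label data of all rounds. Each fiber is a product of $m$ color triples, so~\eqref{eq:eps} applies again. For $j=(t,i)$, both $\kappa_j$ and $\gamma_t$ are functions of $H_t$. After resampling, $\gamma_t$ is uniform on $[g]$ and independent of $\kappa_j$. Therefore $\mu(\gamma_t\in\Gamma_j(\kappa_j))\le1/8+\varepsilon_t$, and (iii) follows.

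This proves Lemma~\ref{lem:balance}, and with it Proposition~\ref{prop}.\qed

\subsection{Proof of Theorem~\ref{thm:lower} for $d\ge4q+4$}
\label{sec:high}

Here we need only the color data. We superimpose several random copies of one construction, following an idea of Alon and R\"odl~\cite{AR05}. Put
\[
g=2q,\qquad k=\Big\lfloor\frac d{4q+4}\Big\rfloor,\qquad\eta'=\frac1{300},\qquad V_0=(\{1,2\}\times[g]^2)^m .
\]
The \textit{$t$-class} of an element of $V_0$ is $((w_s)_{s\le t},(\gamma_s)_{s<t},(\zeta_s)_{s>t})$. We claim that
\begin{equation}
\label{eq:colors}
\text{if $S\subseteq V_0$ and $|S|\ge e^{-\eta'm}|V_0|$, then some $t$-class contains $q$ elements of $S$ with distinct $\gamma_t$.}
\end{equation}
Indeed, Lemma~\ref{lem:sweep} for the uniform measure on $S$ gives $t$ with $\varepsilon_t\le\sqrt{56\eta'}<1/2$. Consider the event that $\gamma_t$ is one of the colors that $S$ has in the $t$-class. It has probability $1$. If~\eqref{eq:colors} failed, it would have probability at most $1/2$ after resampling, a contradiction.

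Let $n=\lfloor|V_0|e^{\eta'mk}\rfloor$ and $p_m=(k+2)|V_0|$. For each $e\in[n]$, choose $(u^e_1,\dots,u^e_k)\in V_0^k$ uniformly and independently. Call $S_1\times\dots\times S_k\subseteq V_0^k$ \textit{small} if $|S_\ell|<e^{-\eta'm}|V_0|$ for all $\ell$. The number $\xi$ of chosen tuples in a given small product is binomial with mean at most $|V_0|$, so $\E\exp(\xi)\le\exp(2|V_0|)$. Hence $\xi\ge p_m$ has probability at most $\exp(-k|V_0|)$. There are at most $2^{k|V_0|}$ small products. We can therefore fix the tuples so that every small product contains fewer than $p_m$ of them.

For $e\in[n]$, we define a cube as in Section~\ref{sec:main}, using $2g+4$ coordinates for each $\ell\in[k]$, and thus at most $d$ coordinates in total. Four coordinates come from the words $C=w_1\gamma_1\cdots w_m\gamma_m$ and $C'=\zeta_m\cdots\zeta_1$ of $u^e_\ell$. For each $\gamma\in[g]$, two more come from the word $X_\gamma(u^e_\ell)$ followed by the letter $e$. As before, the corner of each cube lies in no other cube.

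Fix $\ell\in[k]$ and a $t$-class. For every $\gamma\in[g]$, choose an element $u_\gamma$ of this class with $\gamma_t(u_\gamma)=\gamma$, and an index $e_\gamma\in[n]$. Take the point whose coordinates for $\ell$ prescribe the class and require passing each word $X_\gamma(u_\gamma)e_\gamma$, and whose other coordinates equal $T$. The argument about flags in Lemma~\ref{lem:point} shows that it lies in the $e$-th cube if and only if $(u^e_\ell,e)=(u_\gamma,e_\gamma)$ for some $\gamma$. Let $P$ consist of all these points and all corners.

Every point of $P$ lies in at most $g$ cubes, so the piercing number is at least $n/g$. Any $p_m$ indices have a projection to some factor $V_0$ of size at least $e^{-\eta'm}|V_0|$. By~\eqref{eq:colors}, some $q$ of the corresponding cubes share a point of $P$. Given a large $p$, we take the largest $m$ with $p_m\le p$ and obtain
\[
N(p,q,d)\ge\Omega_{q,d}\big(p^{1+\eta'k/\log(2g^2)}\big).
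\]
Since $\eta'k/\log(2g^2)=\Omega(d/(q\log q))$, Theorem~\ref{thm:lower} is proved.\qed

\section{The upper bound}
\label{sec:upper}

We use linear programming duality and $\varepsilon$-nets as in~\cite{AK92}, random sampling in the spirit of~\cite{KST18}, and a standard reduction to boxes with a common point. Ene, Har-Peled, and Raichel~\cite{EHR17} applied this reduction to packing discrete boxes in dimensions $2$ and $3$. We write $\tau^*$ for the fractional piercing number and recall two results. The first is the $\varepsilon$-net theorem, applied to boxes, whose VC-dimension is $2d$.

\begin{theorem}[Haussler and Welzl~\cite{HW87}]
\label{thm:net}
If $\B$ is a finite family of boxes in $\R^d$ and $\B|_P$ has no empty member, then $\tau(\B|_P)=O_d(\tau^*\log(2\tau^*))$, where $\tau^*=\tau^*(\B|_P)$.
\end{theorem}

\begin{theorem}[Clarkson and Shor~\cite{CS89}]
\label{thm:CS}
For $K\ge1$, half-spaces cut off $O_d(n^{\lfloor d/2\rfloor}K^{\lceil d/2\rceil})$ different subsets of size at most $K$ from a set of $n$ points in $\R^d$.
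\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\B|_P$ have the $(p,q)$ property and no empty member. We may assume that distinct boxes have distinct traces. Put $s=\lfloor d/2\rfloor$ and $n=\lfloor\tau^*(\B|_P)\rfloor$. By Theorem~\ref{thm:net}, it suffices to bound $n$, which we may assume to be large. Implicit constants depend on $q$ and $d$.

By duality, there is a probability distribution on $\B$ under which each point of $P$ is covered with probability at most $1/n$. Sample $n$ boxes independently. Suppose that $k+2d$ of them share a point of $P$. Their intersection is already the intersection of some $2d$ of them. Hence the other $k$ contain the first point of $P$, in a fixed order, that lies in these $2d$ boxes. The probability that this happens for some choice of boxes is at most $n^{2d}\binom nkn^{-k}\le n^{2d}/k!$, which is less than $1$ for some $k=O(\log n)$. So there is a sample covering each point of $P$ at most $K=O(\log n)$ times. It contains at least $n/K$ distinct boxes.

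After increasing homeomorphisms of the axes, the sampled boxes have their vertices in $[2n]^d$. For each side of a box, take the largest $\ell$ such that the side contains a multiple of $2^\ell$. This multiple is unique, and two sides with the same $\ell$ but different multiples are disjoint. By the pigeonhole principle, $n'\ge n/\log^{O(1)}n$ distinct boxes have the same vector of $d$ values of $\ell$. They split into groups such that the boxes of one group have a common point, and boxes of different groups are disjoint.

Consider a group and one of the $2^d$ closed orthants at its common point. After reflecting axes and rounding, a point of this orthant lies in a box of the group if and only if $a\le x$ coordinatewise, where $a\in\mathbb Z^d$ depends on the box and $x\in\mathbb Z^d$ on the point. As in~\cite{PT13}, we rewrite this condition as
\[
\sum_{i=1}^d(d+1)^{-x_i}(d+1)^{a_i}\le d,
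\]
which says that the point $((d+1)^{a_i})_{i=1}^d$ lies in a half-space determined by $x$. Apply Theorem~\ref{thm:CS} and sum over orthants and groups. We find that the points of $P$ determine $O((n')^sK^d)$ different subfamilies of the $n'$ boxes, each of size at most $K$. Thus at most $A(n')^s$ of the $q$-tuples share a point of $P$, where $1\le A\le\log^{O(1)}n$.

Keep each of the $n'$ boxes independently with probability $\theta=(2A(n')^{s-1})^{-1/(q-1)}$, and delete one box from every surviving $q$-tuple that shares a point of $P$. On average, at least $\theta n'-\theta^qA(n')^s=\theta n'/2$ boxes remain, and no $q$ of them share a point of $P$. The $(p,q)$ property gives
\[
p>\frac{\theta n'}2\ge\frac{n^{(q-s)/(q-1)}}{\log^{O(1)}n}.
\]
Hence $n\le p^{(q-1)/(q-s)}\log^{O(1)}p$, as required.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Put $e(q,d)=\limsup_{p\to\infty}\log N(p,q,d)/\log p$. For $q\ge d\ge8$, Corollary~\ref{cor} determines $e(q,d)-1$ only up to a factor $O(\log^4q)$. This factor comes from the size of the alphabets and from the $L$ scales on which chains are concatenated. We do not know whether any of it is necessary.

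\begin{problem}
Is $e(q,d)=1+\Theta(d/q)$ for $q\ge d\ge8$?
\end{problem}

We have $e(q,d)=1$ for all $q$ when $d\le3$, and $e(q,d)>1$ for all $q$ when $d\ge8$. Our construction uses at least four words with two coordinates each, and it does not cover the dimensions in between.

\begin{problem}
Find the least $d$ such that $e(q,d)>1$ for every $q\ge2$.
\end{problem}

Finally, Theorem~\ref{thm:upper} does not apply when $q\le d/2$, and we do not claim that Theorem~\ref{thm:lower} is close to optimal in that range.

\begin{problem}
Fix $0<\theta<1/2$. How does $e(\lceil\theta d\rceil,d)$ behave as $d\to\infty$?
\end{problem}

\end{document}
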